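\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}

\title[M\"uger's centralizer for Drinfeld doubles]{A direct proof of the symmetry of M\"uger's centralizer for the Drinfeld double of a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of Burciu's formula $\cD(K,L)'=\cD(L,K)$ for M\"uger's centralizer in the representation category of a Drinfeld double $D(A)$. The proof consists in writing down one ideal of $D(A)$ and taking its annihilator. It is valid for every finite dimensional Hopf algebra $A$ over any field. We also give a short, independent proof of the companion formula $\cD(K)'=\langle K\rangle$.
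\end{abstract}

\maketitle

\section{Introduction and main results}

The centralizer $\cE'$ of a subcategory $\cE$ of a braided category, studied by M\"uger in \cite{Mu}, consists of the objects whose double braiding with every object of $\cE$ is trivial. For the double of a finite group, the centralizers of all fusion subcategories were computed in \cite{NNW}. There, passing to the centralizer interchanges two normal subgroups. Burciu \cite{B2} found the same symmetry for the double of any semisimple Hopf algebra.

Let $K,L$ be normal Hopf subalgebras of a finite dimensional Hopf algebra $A$, and put $B(K,L):=(A//K)^{*\mathrm{cop}}\bowtie L\subseteq D(A)$. When this is a normal Hopf subalgebra of $D(A)$, we write $\cD(K,L):=\Rep(D(A)//B(K,L))$. Our main purpose is to give an elementary proof of the following result.

\begin{thm}\label{main}
Let $A$ be a finite dimensional Hopf algebra over a field, with normal Hopf subalgebras $K$ and $L$. If $B(K,L)$ is a normal Hopf subalgebra of $D(A)$, then so is $B(L,K)$, and
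\[
\cD(K,L)'=\cD(L,K).
\]
\end{thm}

For $A$ semisimple over an algebraically closed field of characteristic zero, this is \cite[Theorem 1.1]{B2}.

We also reprove the second main result of that paper. Let $\cD(K)$ be the category of finite dimensional $D(A)$-modules on which $K$ acts trivially.

\begin{thm}[{\cite[Theorem 1.2]{B2}}]\label{second}
Let $K$ be a normal Hopf subalgebra of a semisimple Hopf algebra $A$ over an algebraically closed field of characteristic zero. Make $K$ a $D(A)$-module by
\begin{equation}\label{action}
a\cdot x=a_1xS(a_2),\qquad f\cdot x=f(S^{-1}x_1)\,x_2
\end{equation}
for $a\in A$, $f\in A^*$, $x\in K$. Then $\cD(K)'$ is the fusion subcategory $\langle K\rangle$ generated by this module.
\end{thm}

In \cite{B2}, Theorem \ref{second} is obtained from a formula for Hopf kernels, based on $S$-matrix estimates, together with results on the idempotents of the character rings of $A$ and $D(A)$. Theorem \ref{main} is then deduced from Theorem \ref{second} and its dual. That deduction uses Brauer's theorem for left kernels, the commutation relations $[K,L]=0$ and $[(A//K)^*,(A//L)^*]=0$ from \cite{B1}, and M\"uger's dimension formula.

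Our proof of Theorem \ref{main} uses none of these results. We show that the Drinfeld map $\phi$ of $D(A)$ satisfies
\[
\phi\big((D(A)//B(K,L))^*\big)=B(L,K),
\]
and the theorem follows. The identity becomes evident once $D(A)$ is factored as $AA^*$ instead of the customary $A^*A$, because this is the order that occurs in the second leg of $R_{21}R$. Beyond the construction of $D(A)$, we quote only the Nichols--Zoeller theorem. Even that is needed only for the normality of $B(L,K)$, see Remark \ref{nofree}.

The closest earlier work is \cite[Theorem 1.1]{B3}, where Burciu expresses centralizers through the Drinfeld map for every semisimple quasitriangular Hopf algebra. His proof uses integrals of coideal subalgebras and the correspondence between normal coideal subalgebras and fusion subcategories. Lemma \ref{criterion} is his criterion, which we derive straight from the definition of the centralizer. In the semisimple case, $D(A)//B(K,L)$ was described in \cite{B1} as a bicrossed product, and Equation \eqref{ideal} corresponds to the vector space part of that description. For cocommutative $A$ over an algebraically closed field, Arreola and Gelaki \cite{AG} have recently determined the centralizers of all tensor subcategories, also working with $R_{21}R$ in place of the $S$-matrix. What we add is the computation in Proposition \ref{key}, which we have not found in the literature, and the short proof that results from it.

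\subsection*{Organization of the paper}
Section \ref{prelim} fixes notation and recalls two standard facts on normal Hopf subalgebras. Section \ref{qt} contains the criterion mentioned above. Theorems \ref{main} and \ref{second} are proved, independently of each other, in Section \ref{doubles}.

All Hopf algebras and modules are finite dimensional over a field $\kk$, so all antipodes $S$ are bijective. We write $\Delta(x)=x_1\ot x_2$ and otherwise follow \cite{Mo}.

\section{Preliminaries}\label{prelim}

For subspaces $X,Y$ of a Hopf algebra $H$, we denote by $XY$ the span of the products $xy$, by $X^+$ the space $X\cap\ker\eps$, and by $X^\perp\subseteq H^*$ the annihilator of $X$. We say that $X$ \emph{acts trivially} on a module $W$ if $xw=\eps(x)w$ for all $x\in X$ and $w\in W$.

\subsection{Normal Hopf subalgebras}
A Hopf subalgebra $B\subseteq H$ is \emph{normal} if it is stable under the left and right adjoint actions, $b\mapsto x_1bS(x_2)$ and $b\mapsto S(x_1)bx_2$. In that case $B^+$ is stable as well. The identities $xb=(x_1bS(x_2))x_3$ and $bx=x_1(S(x_2)bx_3)$ then give
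\begin{equation}\label{slide}
CB^+=B^+C\qquad\text{for every subcoalgebra } C\subseteq H.
\end{equation}
In particular $HB^+$ is a two-sided ideal. The modules over the Hopf algebra $H//B:=H/HB^+$ are the $H$-modules on which $B$ acts trivially, and $(H//B)^*=(HB^+)^\perp$ is a Hopf subalgebra of $H^*$.

\begin{lem}\label{dual}
Let $K$ be a normal Hopf subalgebra of $A$ and $N=(A//K)^*$. Then $N^+A^*=K^\perp$.
\end{lem}

\begin{proof}
Restriction $A^*\to K^*$ is an algebra map sending $n\in N$ to $n(1)\eps$. Hence $N^+A^*\subseteq K^\perp$. By the Nichols--Zoeller theorem \cite{NZ}, a finite dimensional Hopf algebra is free, on either side, over each of its Hopf subalgebras. Thus $\dim N=\dim A/\dim K$, and $N^+A^*$ has codimension $\dim A^*/\dim N=\dim K$ in $A^*$. This is also the codimension of $K^\perp$.
\end{proof}

\section{Centralizers in quasitriangular Hopf algebras}\label{qt}

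Let $(H,R)$ be a quasitriangular Hopf algebra, and write $Q=R_{21}R=Q^1\ot Q^2$ with summation understood. By the axioms of an $R$-matrix, $Q$ commutes with $\Delta(H)$ and $(\eps\ot\id)(Q)=1$.

The double braiding on a tensor product $W\ot V$ of $H$-modules is the action of $Q$. If it is the identity, then $W$ and $V$ are said to \emph{centralize} each other. The centralizer $\cE'$ of $\cE\subseteq\Rep(H)$ is the full subcategory of modules that centralize all objects of $\cE$. The \emph{Drinfeld map} is
\[
\phi:H^*\to H,\qquad \phi(p)=Q^1\,p(Q^2).
\]
It satisfies $\eps(\phi(p))=p(1)$.

\begin{lem}[{cf.\ \cite[Theorem 1.1]{B3}}]\label{criterion}
Let $I$ be a two-sided ideal of $H$. A module $W$ lies in $\Rep(H/I)'$ if and only if $\phi(I^\perp)$ acts trivially on $W$.
\end{lem}

\begin{proof}
The module $W$ centralizes every $H/I$-module $V$ if and only if
\[
Q^1w\ot\overline{Q^2}=w\ot\overline{1}\quad\text{in } W\ot H/I,\qquad\text{for all } w\in W.
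\]
For necessity take $V=H/I$, and for sufficiency let the second tensor factor act on $V$. Since $(H/I)^*=I^\perp$, this equality holds if and only if it holds after applying $\id\ot p$ for each $p\in I^\perp$. It then reads $\phi(p)w=p(1)w$, and $p(1)=\eps(\phi(p))$.
\end{proof}

The next fact is well known, compare \cite{Na,B3}. It is used only for the normality of $B(L,K)$.

\begin{lem}\label{stable}
For every two-sided ideal $I$ of $H$, the space $\phi(I^\perp)$ is stable under the right adjoint action.
\end{lem}

\begin{proof}
Since $Q$ commutes with $\Delta(H)$, for $x\in H$ we have
\begin{align*}
S(x_1)Q^1x_2\ot Q^2&=S(x_1)Q^1x_2\ot Q^2x_3S(x_4)\\
&=S(x_1)x_2Q^1\ot x_3Q^2S(x_4)=Q^1\ot x_1Q^2S(x_2).
\end{align*}
So $S(x_1)\phi(p)x_2$ is the image under $\phi$ of the functional $y\mapsto p(x_1yS(x_2))$, which vanishes on $I$ whenever $p$ does.
\end{proof}

\section{Centralizers in quantum doubles}\label{doubles}

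Write $D=D(A)$. We recall from \cite[Chapter 10]{Mo} that $D$ contains $A^{*\mathrm{cop}}$ and $A$ as Hopf subalgebras, and that $f\ot a\mapsto fa=f\bowtie a$ is a linear bijection $A^*\ot A\to D$. Applying the antipode shows that $a\ot f\mapsto af$ is a bijection $A\ot A^*\to D$ as well.

The $R$-matrix is $R=\sum_i b_i\ot b_i^*$, where $\{b_i\}$ and $\{b_i^*\}$ are dual bases of $A$ and $A^*$. Therefore
\begin{equation}\label{Q}
Q=\sum_{i,j}b_j^*b_i\ot b_jb_i^*.
\end{equation}
For $g\in A^*$ and $x\in A$, define $p_{g,x}\in D^*$ by $p_{g,x}(af)=g(a)f(x)$. Then
\begin{equation}\label{phi}
\phi(p_{g,x})=\sum_{i,j}g(b_j)\,b_i^*(x)\;b_j^*b_i=gx.
\end{equation}
This is the usual computation showing that $D$ is factorizable in the sense of \cite{RS}.

\subsection{The Drinfeld map and the subalgebras $B(K,L)$}
Put $N=(A//K)^*$ and $M=(A//L)^*$. Inside $D$ we then have $B(K,L)=NL$ and $B(L,K)=MK$.

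\begin{prop}\label{key}
Suppose that $B=B(K,L)$ is a normal Hopf subalgebra of $D$, and let $I=DB^+$. Then $\phi(I^\perp)=B(L,K)$.
\end{prop}

\begin{proof}
We have $B=S(B)=LN$, and so $B^+=L^+N+N^+$. By Equation \eqref{slide} with $C=A^*$,
\begin{equation}\label{ideal}
I=AA^*B^+=AB^+A^*=(AL^+)A^*+A(N^+A^*).
\end{equation}
By Lemma \ref{dual}, the bijection $A\ot A^*\to D$ thus identifies $I$ with
\[
AL^+\ot A^*+A\ot K^\perp .
\]
The annihilator of this subspace in $A^*\ot A$ is $(AL^+)^\perp\ot K=M\ot K$. In other words, $I^\perp$ is spanned by the $p_{g,x}$ with $g\in M$ and $x\in K$. Equation \eqref{phi} gives $\phi(I^\perp)=MK$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{criterion} and Proposition \ref{key}, the category $\cD(K,L)'$ consists exactly of the modules on which $E:=B(L,K)=MK$ acts trivially. This is the asserted formula, once we check that $E$ is a normal Hopf subalgebra.

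By Lemma \ref{stable} and Proposition \ref{key}, $E$ is stable under the right adjoint action of $D$. For $x\in K$ and $g\in M$ we therefore have, computing in $D$,
\[
xg=g_1\big(S(g_2)xg_3\big)\in ME=E.
\]
Hence $KM\subseteq MK$, so the subcoalgebra $E=MK$ is closed under multiplication and under $S$. It is thus a Hopf subalgebra. It is also stable under the left adjoint action: for $e\in E$, $y\in D$ and $z=S^{-1}(y)$,
\[
y_1eS(y_2)=S\big(S(z_1)S^{-1}(e)z_2\big)\in S(E)=E.
\]
This completes the proof. \qed

\begin{rem}\label{nofree}
The description of $\cD(K,L)'$ as the modules on which $B(L,K)$ acts trivially does not depend on the Nichols--Zoeller theorem. Indeed, put $\widetilde K=(N^+A^*)^\perp\subseteq A$. Equations \eqref{phi} and \eqref{ideal} alone give $\phi(I^\perp)=M\widetilde K$. The elementary inclusions $N^+\subseteq N^+A^*\subseteq K^\perp$ give
\[
K\subseteq\widetilde K\subseteq (N^+)^\perp=\kk1+AK^+.
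\]
Hence $M\widetilde K$ and $MK$ act trivially on the same modules.
\end{rem}

\subsection{Modules centralizing a normal Hopf subalgebra}
The formulas \eqref{action} define the standard $D$-module structure on $A$, see \cite{Zh}. Every normal Hopf subalgebra of $A$ is a submodule. The following statement does not require semisimplicity.

\begin{prop}\label{one}
Let $K$ be a normal Hopf subalgebra of $A$. A $D$-module $W$ centralizes the $D$-module $K$ if and only if $K$ acts trivially on $W$.
\end{prop}

\begin{proof}
Let $T$ be the $D$-linear endomorphism $u\mapsto Qu-u$ of $W\ot K$, and let $\pi=\id\ot\eps:W\ot K\to W$. By \eqref{action} we have $\eps(af\cdot x)=\eps(a)f(S^{-1}x)$. Equation \eqref{Q} then gives
\[
\pi T(w\ot x)=S^{-1}(x)w-\eps(x)w.
\]
Thus $\pi T=0$ if and only if $K$ acts trivially on $W$.

It remains to show that $\pi T=0$ implies $T=0$. Suppose that $\pi T=0$ and let $u$ lie in the image of $T$. This image is a submodule, so $\pi(Du)=0$. For $f\in A^*$ we have $1\ot f=(S(f_1)\ot1)\Delta(f_2)$, with the comultiplication and antipode of $D$. Therefore
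\[
\pi\big((1\ot f)u\big)=S(f_1)\,\pi(f_2\cdot u)=0.
\]
By \eqref{action}, the left side is obtained by applying the functional $x\mapsto f(S^{-1}x)$ to the second tensor factor of $u$. Every functional on $K$ has this form, so $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
Under the hypotheses of the theorem, $\Rep(D)$ is a modular fusion category \cite[Lemma 1.1]{EG}. The objects centralizing a given module form a fusion subcategory, so a module centralizes $K$ if and only if it centralizes all of $\langle K\rangle$. Proposition \ref{one} thus says that $\langle K\rangle'=\cD(K)$. By M\"uger's double centralizer theorem \cite[Theorem 3.2]{Mu}, one has $\cE''=\cE$ for every fusion subcategory $\cE$ of a modular category. Hence $\cD(K)'=\langle K\rangle''=\langle K\rangle$. \qed

\end{document}
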